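\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Rank one convex hulls and configurations of bounded size]{Rank one convex hulls in $\R^{2\times2}$ are not generated by configurations of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question of whether rank one connections and $T_4$ configurations generate the rank one convex hull of every finite set of $2\times2$ matrices. Six integer matrices give a counterexample. Larger configurations do not help: for every $k$ there is a set of $4k+8$ matrices whose rank one convex hull cannot be reached by repeatedly adding hulls of $k$ points, even if limits are allowed.

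For symmetric $2\times 2$ matrices we prove the opposite. Hulls of four points, together with limits, generate the rank one convex hull of any finite set, and every compact connected lamination convex set equals its rank one convex hull.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about building the rank one convex hull of a set of $2\times2$ matrices from the inside. For a compact set $K$, this hull is
\[
K^{rc}=\{X: f(X)\leq\max_Kf\ \text{ for every rank one convex } f:\R^{2\times2}\to\R\}.
\]
It is the main lower bound for the quasiconvex hull, and the basic object in convex integration for Lipschitz maps (\cite{MS,Kirchheim,KMS}).

The simplest inner approximation is the lamination convex hull $K^{lc}$, obtained by adding rank one segments again and again. It misses the $T_4$ configurations, which are sets of four matrices with no rank one connections and a nontrivial hull. If the hulls of all $T_4$ configurations are also added at each step, the result is a larger set $K^{T_4}\subset K^{rc}$.

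In other spaces of matrices this is not enough. For $2+1$ convexity, a set of six points in \cite{KMS} has a nontrivial hull and contains neither rank one connections nor $T_4$'s. For diagonal $3\times3$ matrices there are minimal nontrivial configurations of arbitrarily large size (\cite{Matousek}).

No such examples exist in $\R^{2\times2}$. Sz\'ekelyhidi \cite{Sz} proved that a compact set of $2\times2$ matrices without rank one connections and without (possibly degenerate) $T_4$'s equals its rank one convex hull. Faraco and Sz\'ekelyhidi \cite{FS} proved that it even equals its quasiconvex hull. Moreover, $T_4$'s can be detected algorithmically (\cite{Sz,KZ}), and $K^{T_4}=K^{rc}$ for finite sets of diagonal $2\times2$ matrices (\cite{MP}, see also \cite{MR}). This leads to the conjecture that
\[
K^{T_4}=K^{rc}\qquad\text{for }K\subset\R^{2\times2}.
\]
Angulo and Garc\'ia-Guti\'errez single it out as an open problem in \cite[Section 2]{AG}, and the $T_4$ hull is discussed again by Meroni and Rai\c{t}\u{a} \cite{MR}.

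We show that the conjecture is false, and that it stays false when $T_4$'s are replaced by all configurations of any bounded size.

\begin{defn}
A set $L\subset\R^{2\times2}$ is \textbf{$k$-closed} if it is closed and $F^{rc}\subset L$ for every $F\subset L$ with at most $k$ elements. The \textbf{$k$-point hull} $K^{(k)}$ is the smallest $k$-closed set that contains $K$.
\end{defn}

Thus $K^{(2)}$ is the smallest closed lamination convex set that contains $K$. We always have $K^{T_4}\subset K^{(4)}$ and $K^{(k)}\subset K^{rc}$. Our main theorem is the following.

\begin{thm}\label{thm:main}
For every $k\geq2$ there is a set $K\subset\R^{2\times2}$ with $4k+8$ points such that $K^{(k)}\neq K^{rc}$.
\end{thm}

It was known that the Carath\'eodory number of the rank one convex hull is infinite, already for triangular $2\times2$ matrices (see \cite{MP,MR}). That statement is about a single round of $k$-point hulls. In theorem \ref{thm:main} every point that has been produced may be used again, as often as we like.

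For the original conjecture there is a much smaller counterexample.

\begin{thm}\label{thm:six}
Let $K$ consist of the six matrices
\[
\begin{gathered}
\begin{pmatrix}3&0\\-9&0\end{pmatrix},\quad
\begin{pmatrix}1&108\\-3&144\end{pmatrix},\quad
\begin{pmatrix}5&0\\1&0\end{pmatrix},\\
\begin{pmatrix}4&0\\0&5328\end{pmatrix},\quad
\begin{pmatrix}-28&0\\0&600\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&-3726\end{pmatrix}.
\end{gathered}
\]
Then $\left(\begin{smallmatrix}0&6\\0&-18\end{smallmatrix}\right)$ belongs to $K^{rc}$ but not to $K^{(4)}$. In particular, $K^{T_4}$ is not even dense in $K^{rc}$.
\end{thm}

In the space $\Sym$ of symmetric $2\times2$ matrices, which is the setting for Hessians, the conjecture is true once limits and degenerate configurations are allowed.

\begin{thm}\label{thm:sym}
Let $K\subset\Sym$ be compact.
\begin{enumerate}
\item If $K$ is connected, then $K^{(2)}=K^{rc}$.
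\item If $K$ has finitely many connected components, for instance if $K$ is finite, then $K^{(4)}=K^{rc}$.
\end{enumerate}
\end{thm}

Both parts fail without symmetry. For the first this is due to Harris \cite{Harris}, who found five matrices whose lamination convex hull is compact, connected, and smaller than their rank one convex hull. For finite sets in $\R^{2\times2}$ and $k\geq4$, the inclusions are now as follows, with the examples that make them strict:
\[
K^{lc}\underbrace{\subsetneq}_{T_4}K^{T_4}\subset K^{(4)}\subset K^{(k)}
\underbrace{\subsetneq}_{\text{theorem \ref{thm:main}}}K^{(4k+8)}\subset K^{rc}.
\]

Both counterexamples start from a closed circuit of rank one segments close to the hyperplane of lower triangular matrices. Three points of $K$ act as an \emph{amplifier}: if the circuit reaches them with a positive upper right entry, it leaves with a larger one. The rest of the circuit damps this entry and returns it to the amplifier. The circuit supports itself, so it lies in $K^{rc}$. However, the amplifier gives no positive output without a positive input, so the circuit cannot be built piece by piece. To prove theorem \ref{thm:main} we make the way back so long that $k$ points cannot follow it.

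Section \ref{sec:tools} collects the tools that we need. Section \ref{sec:six} shows how to remove \emph{whiskers} from a set, and proves theorem \ref{thm:six}. Section \ref{sec:staircase} proves theorem \ref{thm:main}, and section \ref{sec:sym} proves theorem \ref{thm:sym}. These three sections are logically independent. Section \ref{sec:conclusions} discusses consequences and open questions.

\section{Locality, shovels and cycles}\label{sec:tools}

\begin{notation}
We write $X=(x,y,b,c)$ for the matrix $\left(\begin{smallmatrix}x&b\\c&y\end{smallmatrix}\right)$, so that $\det X=xy-bc$. We put $t^+=\max\{t,0\}$. A function is \textbf{polyaffine} if it is an affine function plus a multiple of $\det$. Such a function is affine along rank one lines.
\end{notation}

Rank one convex functions are continuous. Hence the hull is \emph{upper semicontinuous}: if $K_j\to K$ in the Hausdorff metric, every limit of points of $K_j^{rc}$ lies in $K^{rc}$. Our outer bounds rest on Kirchheim's locality theorem.

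\begin{thm}[{\cite[Thm. 4.7]{Kirchheim}}]\label{thm:locality}
If $K$ is compact and $U$ is bounded, then
\[
K^{rc}\cap U=\left[(K\cap U)\cup(K^{rc}\cap\partial U)\right]^{rc}\cap U.
\]
\end{thm}

Intersecting with a large ball, we may also apply it to unbounded sets $U$. It has the following immediate consequences.

\begin{lem}\label{lem:max}
Let $K$ be compact.
\begin{enumerate}
\item Let $U$ be open and $f$ rank one convex. If $f\leq0$ on $K\cap U$ and on $K^{rc}\cap\partial U$, then $f\leq0$ on $K^{rc}\cap\overline U$.
\item If $K^{rc}$ is the disjoint union of compact sets $M_1$ and $M_2$, then $M_i=(K\cap M_i)^{rc}$. In particular, every component of $K^{rc}$ meets $K$.
\end{enumerate}
\end{lem}

The next lemma is well known, and goes back to \v{S}ver\'ak \cite{Sverak}.

\begin{lem}\label{lem:subspace}
Let $V\subset\R^{2\times2}$ be a linear subspace, and let $f:V\to\R$ be continuous and convex along the rank one lines of $V$. On bounded subsets of $V$, $f$ is a uniform limit of rank one convex functions defined on $\R^{2\times2}$. In particular, $f\leq\max_Kf$ on $K^{rc}$ for every compact $K\subset V$.
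\end{lem}

\begin{proof}
After mollifying, we may assume that $f$ is smooth. Let $\pi$ be the orthogonal projection onto $V$, and fix $R,\delta>0$. For large $\kappa$, the function
\[
f(\pi X)+\delta|X|^2+\kappa|X-\pi X|^2
\]
is rank one convex on $\{|X|\leq3R\}$. Otherwise, letting $\kappa\to\infty$, we would find a unit rank one direction in $V$ along which $f''\leq-2\delta$ at some point. Take the maximum of this function and $\lambda(|X|^2-4R^2)$ inside the ball, and the latter function outside. For large $\lambda$ this gives a rank one convex function on $\R^{2\times2}$, and nothing changes on $\{|X|\leq R\}$.
\end{proof}

In the hyperplane $\{b=0\}$ the rank one directions are given by $xy=0$. So the lemma applies to any separately convex function of $(x,y)$ plus a multiple of $c$. Borrowing a name from \cite{AG}, a \textbf{shovel function} is one of the separately convex functions
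\[
(\pm(x-x_0))^+\,(\pm(y-y_0))^+ .
\]

Our inner bounds come from $T_N$ configurations, without the usual requirement that there be no rank one connections.

\begin{defn}
A \textbf{cycle} with \textbf{tips} $A_1,\dots,A_N$ is a list of \textbf{vertices} $V_1,\dots,V_N$, with $V_{N+1}=V_1$, such that
\[
\det(A_j-V_j)=0,\qquad V_{j+1}=(1-t_j)V_j+t_jA_j,\qquad 0<t_j<1 .
\]
\end{defn}

\begin{lem}\label{lem:cycle}
The segments $[V_j,A_j]$ of a cycle lie in $\{A_1,\dots,A_N\}^{rc}$.
\end{lem}

\begin{proof}
Let $f$ be rank one convex and nonpositive at the tips, and let $C=\max_jf(V_j)$. Then $C\leq(1-t_j)C$ for some $j$, so $C\leq0$.
\end{proof}

\section{Whiskers and a set of six points}\label{sec:six}

\begin{example}\label{ex:six}
The matrices of theorem \ref{thm:six} are the tips of this cycle:
\[
\begin{array}{c|l|l|c}
j&V_j&A_j&t_j\\ \hline
1&(0,-18,6,0)&(3,0,0,-9)&1/3\\
2&(1,-12,4,-3)&(1,144,108,-3)&4/13\\
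3&(1,36,36,-3)&(5,0,0,1)&3/4\\
4&(4,9,9,0)&(4,5328,0,0)&1/9\\
5&(4,600,8,0)&(-28,600,0,0)&1/8\\
6&(0,600,7,0)&(0,-3726,0,0)&1/7
\end{array}
\]
The first three steps are the amplifier, and they raise $b$ from $6$ to $9$. The last three bring it back to $6$.
\end{example}

All the tips except $A_2$ lie in $\{b=0\}$, and four of them stick out of the rectangle $R=[0,4]\times[0,600]$ in the $(x,y)$ plane. We need a criterion which says that a protruding piece adds nothing to the hull.

\begin{defn}
Let $N$ be compact, and let $\Pi$ be a plane of the form $\{b=0,\ x=x_0\}$ or $\{b=0,\ y=y_0\}$ such that $N\cap\Pi$ is convex. A \textbf{whisker} of $N$ is a set $G\subset N\cap\Pi$, relatively open in $N$, such that for each $X\in G$ there are a sign $e$ and $\delta>0$ with
\begin{equation}\label{eq:whisker}
e\det(Y-X)\geq\delta\dist(Y,\Pi)\qquad\text{for all }Y\in N.
\end{equation}
\end{defn}

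\begin{lem}\label{lem:whisker}
If $G$ is a whisker of $N$, then $N^{rc}=(N\setminus G)^{rc}\cup G$.
\end{lem}

\begin{proof}
We may assume that $\emptyset\neq G\neq N$. Let $M=N^{rc}$ and $X\in G$. The functions
\[
\dist(\cdot,N\cap\Pi)-\kappa\, e\det(\cdot-X)
\]
are rank one convex. By \eqref{eq:whisker}, their maximum on $N$ tends to $0$ as $\kappa\to\infty$. On $\Pi$ they do not depend on $\kappa$. Hence $M\cap\Pi=N\cap\Pi$.

Inequality \eqref{eq:whisker} says that a rank one convex function is nonpositive on $N$, so it holds for all $Y\in M$. On the other hand, a row or a column of $Y-X$ has length $\dist(Y,\Pi)$, so
\[
|\det(Y-X)|\leq|Y-X|\dist(Y,\Pi).
\]
Thus every $Y\in M$ with $|Y-X|<\delta$ lies in $\Pi$, and hence in $N$. It follows that $G$ is relatively open in $M$, and $M'=M\setminus G$ is compact.

Now apply theorem \ref{thm:locality} to $U=\{\dist(\cdot,M')<\dist(\cdot,G)\}$. We have $M\cap U=M\setminus\overline G$ and $M\cap\partial U\subset\overline G\cap M'\subset N\setminus G$. Therefore $M\setminus\overline G\subset(N\setminus G)^{rc}$. Since $\overline G\setminus G\subset N\setminus G$, the lemma follows.
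\end{proof}

\begin{proof}[Proof of theorem \ref{thm:six}]
By lemma \ref{lem:cycle}, $V_1\in K^{rc}$. We build a $4$-closed set that contains $K$ and misses $V_1$.

Let $\Lambda$ be the set of points of $[-28,5]\times[-3726,5328]$ where the four shovel functions
\[
(x-4)^+y^+,\quad(4-x)^+(y-600)^+,\quad(-x)^+(600-y)^+,\quad x^+(-y)^+
\]
vanish. It consists of $R$ and four segments, each of which prolongs one side of $R$. The function
\[
g(x,y)=-4+5(x-4)\Big(1-\frac y{600}\Big)+\frac{20}3(3-x)^+\Big(1-\frac y{600}\Big)^+
\]
is separately convex. By lemma \ref{lem:subspace}, the compact set
\[
L_0=\{(x,y,0,c):(x,y)\in\Lambda,\ g(x,y)\leq c\leq1\}
\]
equals its own hull. We have $g(3,0)=-9$ and $g(5,0)=1$, and $g=-4$ on the three protruding segments that are not on the line $y=0$. Hence $L_0$ contains $K\setminus\{A_2\}$.

Let $Q$ be the part of $L_0$ over $R$. Let $G_1,G_2,G_3,G_4$ be the parts where $x>4$, $y>600$, $x<0$ and $y<0$, with indices taken modulo $4$. They lie in the planes $\Pi_1,\dots,\Pi_4$ of $\{b=0\}$ given by $y=0$, $x=4$, $y=600$ and $x=0$.

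\smallskip\noindent\textbf{Claim:} For each $X\in G_i$ there is $\delta>0$ such that
\[
(-1)^i\det(Y-X)\geq\delta\dist(Y,\Pi_i)\qquad\text{for all }Y\in(L_0\setminus G_{i-1})\cup\{A_2\}.
\]
Let $X=(x,y,0,c)$ and $Y=(x',y',0,c')\in L_0\setminus G_{i-1}$, so that $\det(Y-X)=(x'-x)(y'-y)$. If $i=1$, then $y=0$ and $y'\geq0$, and $x'\leq4$ whenever $y'>0$. So $\delta=x-4$ works. The other three cases are the same, after rotating the picture. It remains to check the sign of
\[
\det(A_2-X)=(1-x)(144-y)+108(3+c).
\]
\begin{itemize}
\item On $G_1$, $c\leq1$, and it is at most $144(4-x)<0$.
\item On $G_2$, $c\geq-4$, and it is at least $3\cdot456-108>0$.
\item On $G_3$, $c\leq1$, and it is at most $-456+432<0$.
\item On $G_4$, $c\geq-4$, and it is at least $144-108>0$.
\end{itemize}
This proves the claim.

\smallskip
Put $L=L_0\cup(Q\cup\{A_2\})^{rc}$ and $N_j=(L_0\setminus G_j)\cup\{A_2\}$. The sets $L_0\cap\Pi_i$ are convex, so by the claim $G_{j+1}$ is a whisker of $N_j$. Once it is removed, $G_{j+2}$ becomes a whisker, and then so does $G_{j+3}$. Three applications of lemma \ref{lem:whisker} give $N_j^{rc}=L\setminus G_j$.

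Let $F\subset L$ have at most four points. If $F$ meets every $G_j$, then $F\subset L_0$ and $F^{rc}\subset L_0$. Otherwise $F\subset N_j^{rc}$ for some $j$, and $F^{rc}\subset N_j^{rc}\subset L$. So $L$ is $4$-closed. Finally $L\subset\{b=0\}\cup\{y\geq0\}$, and therefore $V_1\notin L$.
\end{proof}

\section{An amplifier and a staircase}\label{sec:staircase}

We now lengthen the way back by inserting a staircase. This damps the entry $b$ exponentially, so we also need a stronger amplifier. Fix $k\geq2$, and put
\[
n=2k+1,\qquad d=n^2+5n+2,\qquad w=9\cdot2^{2n+3},\qquad m=w-1 .
\]
Note that $m\geq C_0+1$, where $C_0=2(n+1)^2d$. We will choose two small parameters: first $\tau$, and at the very end $\eps$.

\subsection{The staircase}
Let $x_i=w-(n+1-i)d$ and $y_i=2+i$. Then $x_0\geq2$, $x_{n+1}=w$ and $y_1+\dots+y_n=d/2-1$. Define
\[
s_i=(x_i-x)^+(y_i-y)^+,\qquad s=\sum_{i=1}^ns_i,\qquad \varphi=s(0,0)\Big(1-\frac xw\Big)-s .
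\]
The function $\varphi(x,y)$ is separately concave. On the segment from $(0,0)$ to $(w,0)$ it is not affine and vanishes at both ends, so it is positive in between.

Let $p_0,\dots,p_{2n+3}$ be the following path, with horizontal and vertical steps:
\[
\begin{gathered}
(w,0),\ (w,y_n),\ (x_n,y_n),\ (x_n,y_{n-1}),\ (x_{n-1},y_{n-1}),\ \dots\\
\dots,\ (x_1,y_1),\ (x_1,y_0),\ (0,y_0),\ (0,0).
\end{gathered}
\]
Doubling each step gives the points $q_j=2p_{j+1}-p_j$. These are
\begin{equation}\label{eq:q}
(w,2y_n),\qquad (x_{i-1},y_i)\text{ and }(x_i,y_i-2)\text{ for }1\leq i\leq n,\qquad(-x_1,2),\qquad(0,-2).
\end{equation}
Each segment $[p_j,q_j]$ either lies in the closed quadrant $\{x\leq x_i,\ y\leq y_i\}$ or misses its interior. Hence every $s_i$, and also $\varphi$, is affine on $[p_j,q_j]$.

Fix $\tau\in(0,1)$ with $(2mw+1)\tau\leq\min\{\varphi(1,0),\varphi(2,0)\}$, and put
\[
\beta_j=\varphi(p_j)+(2^{-j}w-1)\tau .
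\]
Then
\begin{equation}\label{eq:beta}
\beta_0=m\tau,\qquad\beta_{2n+3}=8\tau,\qquad2\beta_{j+1}-\beta_j=\varphi(q_j)-\tau .
\end{equation}

\subsection{The set $K$}
Let $\eps>0$ and $t=\tau\eps$. The amplifier has vertices and tips
\[
\begin{array}{ll}
V_1=(0,-8mt,8t,0),&A_1=(2,0,0,-2m),\\[2pt]
V_2=(1,-4mt,4t,-m),&A_2=(1,(2mw+4m)t,(2mw-4)t,-m),\\[2pt]
V_3=(1,mwt,mwt,-m),\qquad&A_3=(w+1,0,0,1),\\[2pt]
V_4=(w,mt,mt,0).
\end{array}
\]
Direct computation gives $\det(V_{j+1}-V_j)=0$ for $j=1,2,3$, and
\[
V_2=\frac{V_1+A_1}2,\qquad V_3=\frac{V_2+A_2}2,\qquad V_4=\frac{V_3+mA_3}w .
\]
We go back from $V_4$ to $V_1$ along the staircase. Put
\[
U_0=V_4,\qquad U_j=(p_j,\eps\beta_j,0)\ \text{ for }1\leq j\leq2n+2,\qquad U_{2n+3}=V_1,
\]
and $E_j=2U_{j+1}-U_j$. Two consecutive $U_j$ have $c=0$ and share the value of $x$ or of $y$, so they are rank one connected. We have built a cycle, with set of tips
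\[
K=\{A_1,A_2,A_3,E_0,\dots,E_{2n+2}\}.
\]
This set has $2n+6=4k+8$ points. Let $M=K^{rc}$. By lemma \ref{lem:cycle}, $V_1\in M$.

We use the linear function $\beta=b/\eps$. The functions $x,y,\beta,c$ are bounded on $K$, and hence on $M$, uniformly as $\eps\to0$. The set $K$ converges to a set $K_0\subset\{b=0\}$, which consists of $A_1$, $(1,0,0,-m)$, $A_3$ and the points $(q_j,0,0)$.

\subsection{Barriers}
The amplifier will be controlled by polyaffine functions. Let
\[
z=1+\frac2m,\qquad\zeta(x)=-m+z(x-1),\qquad\gamma(X)=c-\zeta(x).
\]
For $a\in\R$, let
\begin{equation}\label{eq:D}
D_a(X)=\det\big(X-(a,0,0,\zeta(a))\big)=(x-a)(y-zb)-b\gamma .
\end{equation}

The staircase will be controlled by the separately concave functions
\[
\Phi=\varphi+\tau\,\frac{2x-w}{4w},\qquad
\Phi_i=\Phi+s_i-(x_i-x)^+\big(y_i-\tfrac12-y\big)^+-\tfrac12(x_i-x),
\]
for $1\leq i\leq n$. They satisfy
\begin{equation}\label{eq:Phi}
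\Phi_i=\Phi+\tfrac12(x-x_i)^+\quad\text{outside }\ Q_i=\{x<x_i,\ y>y_i-\tfrac12\}.
\end{equation}
We regard functions of $(x,y)$ as functions on $\R^{2\times2}$, and $Q_i$ as a set of matrices.

Since $\Phi(0,0)=-\tau/4$, there is $\rho\in(0,1/2)$ such that
\begin{equation}\label{eq:rho}
\Phi\leq-\tau/5\qquad\text{for }|x|,|y|\leq\rho .
\end{equation}
For $x\geq w$, $\Phi$ depends only on $x$, and it equals $\tau/4$ at $x=w$. Fix $x_*\in(w,w+1)$ such that $\Phi\geq\tau/8$ at $x=x_*$.

\begin{lem}\label{lem:apriori}
There is a constant $C_1>0$ such that, after decreasing $\rho$ and putting $\theta=\min\{\rho,\tau/(8C_1)\}$, the following holds for all small $\eps$ and all $X\in M$.
\begin{enumerate}
\item[(a)] If $x\geq w$, then $\gamma<0$.
\item[(b)] If $y\leq1/2$, then $x\geq-C_1\eps\geq-\rho$.
\item[(c)] If $y\leq1/2$ and $x\leq\rho$, then $\gamma\geq1$ and $c-\zeta(0)\geq1$.
\item[(d)] If $y\geq\theta$, then $x<(w+x_*)/2$.
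\item[(e)] $X$ lies in at most two of the sets $Q_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $c\leq1$ on $K$, hence on $M$, and $\zeta(x)\geq\zeta(w)=2$.

(b) On $M$ we have $|bc|\leq C\eps$, with $C$ independent of $\eps$. The polyaffine function $\det X-x=-x(1-y)-bc$ is at most $C\eps$ on $M\cap\{y=1\}$. The same is true on $K\cap\{y<1\}$, where $x\geq0$. By lemma \ref{lem:max}, $x(1-y)\geq-2C\eps$ on $M\cap\{y\leq1\}$. Take $C_1=4C$.

(c) Consider the separately concave function
\[
\chi=(w-x)\Big(1-\frac y2\Big)-\frac w2(2-x)^+\Big(1-\frac y2\Big)^+ .
\]
At the first three points of $K_0$, the function $c+2\chi$ takes the values $-2,-1,-1$. At $(-x_1,2)$ and $(0,-2)$, $\chi$ vanishes. The remaining points of \eqref{eq:q} have $x_0\leq x\leq w$ and $y\leq2y_n$, so there $\chi\geq-(n+1)^2d$. By lemma \ref{lem:subspace}, $c+2\chi\geq-C_0$ on $K_0^{rc}$. If $x=0$ and $y\leq2$, then $\chi=0$, and such a point of $K_0^{rc}$ satisfies
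\[
\gamma=c-\zeta(0)\geq-C_0+m+1\geq2 .
\]
Now (c) follows from (b) and upper semicontinuity, if $\rho$ and $\eps$ are small.

(d) The shovel function $(x-w)^+y^+$ vanishes on $K_0$, hence on $K_0^{rc}$. So its maximum on $M$ tends to $0$ with $\eps$.

(e) In the same way, the maximum of $(x_{i+1}-x)^+(y-y_{i+1})^+$ on $M$ tends to $0$, because this function vanishes on $K_0$. But it is at least $d/2$ on $Q_i\cap Q_j$ for $j\geq i+2$.
\end{proof}

Let $\sigma=\tau/40$. By lemma \ref{lem:subspace} and continuity, there are rank one concave functions $\widetilde\Phi$ and $\widetilde\Phi_i$ on $\R^{2\times2}$, independent of $\eps$, such that for all small $\eps$
\[
|\widetilde\Phi-\Phi|\leq\sigma\quad\text{and}\quad|\widetilde\Phi_i-\Phi_i|\leq\sigma\qquad\text{on }M.
\]

\begin{defn}
Let $L$ be the closed set of all $X\in M$ that satisfy:
\begin{enumerate}
\item[(L1)] if $y<\theta$, then $D_0(X)\geq0$;
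\item[(L2)] if $y<\theta$ and $\gamma<0$, then $D_{x_*}(X)\leq0$;
\item[(L3)] if $x<x_*$, then $\beta\leq\widetilde\Phi(X)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:KinL}
For small $\eps$, we have $K\subset L$ and $V_1\notin L$. Moreover,
\begin{equation}\label{eq:crude}
\beta\leq\Phi+d/2\qquad\text{on }M.
\end{equation}
\end{lem}

\begin{proof}
The only points of $K$ with $y<\theta$ are $A_1,A_2,A_3$ and $E_{2n+2}$. At $A_1$ and $A_3$ every $D_a$ vanishes. At $A_2$ we have $x=1$, $\gamma=0$ and $y-zb=8t/m>0$. At $E_{2n+2}$ we have $x=0$, $\gamma>0$ and $\beta=\varphi(0,-2)-\tau<0$. By \eqref{eq:D}, (L1) and (L2) hold on $K$.

At each point of $K\setminus\{A_3\}$, the limit of $\beta-\Phi$ as $\eps\to0$ is at most $-\tau/4$. For $A_1$ and $A_2$ this follows from the choice of $\tau$, and for the $E_j$ from \eqref{eq:beta} and $x\geq-w$. Since $A_3$ has $x>x_*$, (L3) holds on $K$. It fails at $V_1$, where $\beta=8\tau$ and $\Phi<0$.

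At $A_3$ we have $\beta-\Phi\leq s(0,0)/w\leq d/2-1$. So the rank one convex function $\beta-\widetilde\Phi$ is at most $d/2-1+\sigma$ on $K$, and hence on $M$. This gives \eqref{eq:crude}.
\end{proof}

\begin{lem}\label{lem:kclosed}
For small $\eps$, the set $L$ is $k$-closed.
\end{lem}

\begin{proof}
Let $F\subset L$ have at most $k$ points. Then $F^{rc}\subset M$, so lemma \ref{lem:apriori} applies to its points. No smallness condition on $\eps$ below depends on $F$. We go once around the circuit.

\smallskip\noindent\textbf{1. The input of the amplifier is negative.}
Since $n=2k+1$, part (e) gives an index $i$ with $F\cap Q_i=\emptyset$. At the points of $F$ with $x<x_*$, (L3) and \eqref{eq:Phi} give $\beta\leq\Phi_i+\sigma$. At the other points $x-x_i\geq d$, so \eqref{eq:crude} and \eqref{eq:Phi} give $\beta\leq\Phi_i$. Hence $\beta-\widetilde\Phi_i\leq2\sigma$ on $F$, and therefore on $F^{rc}$. For $|x|,|y|\leq\rho$ we have $\Phi_i=\Phi$, and by \eqref{eq:rho}
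\begin{equation}\label{eq:input}
\beta\leq-\tau/5+3\sigma=-\tau/8\qquad\text{on }F^{rc}\cap\{|x|,|y|\leq\rho\}.
\end{equation}

\smallskip\noindent\textbf{2. Proof of (L1).}
On $F^{rc}\cap\{y=\theta\}$ we have
\[
D_0=x\theta-\eps\beta\,(c-\zeta(0)).
\]
If $x\geq\rho$, this is positive for small $\eps$. If $x<\rho$, then (b), (c) and \eqref{eq:input} give $D_0\geq\eps(\tau/8-C_1\theta)\geq0$. Since $F$ satisfies (L1), lemma \ref{lem:max} shows that $D_0\geq0$ on $F^{rc}\cap\{y\leq\theta\}$.

\smallskip\noindent\textbf{3. Proof of (L2).}
Let $U=\{y<\theta,\ \gamma<0\}$, and let $X\in F^{rc}\cap\partial U$. If $y=\theta$, then $D_{x_*}=(x-x_*)\theta+O(\eps)$, which is negative by (d). Otherwise $\gamma=0$ and $y<\theta$. Then $0<x<w$, by (c) and (a). By step 2, $x(y-zb)=D_0\geq0$, and so $D_{x_*}=(x-x_*)(y-zb)\leq0$. Since $F$ satisfies (L2), lemma \ref{lem:max} shows that $D_{x_*}\leq0$ on $F^{rc}\cap U$.

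\smallskip\noindent\textbf{4. Proof of (L3).}
Let $X\in F^{rc}$ have $x=x_*$. By (d) and (a), $X\in U$. Hence $-b\gamma=D_{x_*}\leq0$, and so $b\leq0$. On the other hand $\widetilde\Phi(X)\geq\tau/8-\sigma>0$. Thus $\beta-\widetilde\Phi\leq0$ on $F^{rc}\cap\{x=x_*\}$. Since $F$ satisfies (L3), a last application of lemma \ref{lem:max} shows that $F^{rc}$ does too.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Fix a small $\eps$. By lemmas \ref{lem:KinL} and \ref{lem:kclosed}, $K^{(k)}\subset L$, while $V_1\in K^{rc}\setminus L$.
\end{proof}

\begin{rem}
The size of $F$ was used only in step 1, to find one stair $Q_i$ that $F$ leaves empty. The set $K$ has a point in every $Q_i$.
\end{rem}

\section{Symmetric matrices}\label{sec:sym}

For $A,B\in\Sym$, we write $A\leq B$ if $B-A$ is positive semidefinite, and $A<B$ if it is positive definite. Let $\nu=-\det$. Two matrices are comparable if and only if $\nu(B-A)\leq0$. If $A\leq B$ and $B-A$ is singular, then $\{X:A\leq X\leq B\}$ is the segment $[A,B]$.

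\begin{lem}\label{lem:between}
If $L\subset\Sym$ is compact, then $L^{rc}$ lies in the compact set
\[
C(L)=\{P\in\Sym:A\leq P\leq B\text{ for some }A,B\in L\}.
\]
\end{lem}

\begin{proof}
\v{S}ver\'ak's function $\det^+$ (\cite{SverakNew}) equals $\det$ on positive definite matrices, and $0$ elsewhere. Along a rank one line of $\Sym$ it is the positive part of an affine function, so it is convex. If no $B\in L$ satisfies $B\geq P$, then for small $\delta>0$ the function $\det^+(\cdot-P+\delta I)$ vanishes on $L$ and is positive at $P$. By lemma \ref{lem:subspace}, $P\notin L^{rc}$. The argument for $A$ is symmetric.
\end{proof}

\subsection{Connected sets}
In this subsection, $L\subset\Sym$ is compact, connected and lamination convex. A \textbf{monotone path} is a continuous nondecreasing map $\Gamma:[0,1]\to L$. Since $|X|\leq\operatorname{tr}X$ for $X\geq0$, monotone paths are uniformly Lipschitz when they are parametrized proportionally to the trace.

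\begin{lem}\label{lem:path}
Any two points $A\leq B$ of $L$ are joined by a monotone path.
\end{lem}

\begin{proof}
We first show that $L_A=\{X\in L:X\geq A\}$ is connected. Split it into disjoint closed sets $L'\ni A$ and $L''$. If $X\in L_A$ and $X-A$ is singular, then $[A,X]\subset L_A$, so $X\in L'$. Hence $L''=\{X\in L:X>A\}\setminus L'$ is both open and closed in $L$, and it is empty.

The set $L_A$ is again lamination convex, so by the symmetric argument $\{X\in L:A\leq X\leq B\}$ is connected. In particular, it contains a point whose trace is the mean of the traces of $A$ and $B$. Repeating this, we get a nondecreasing Lipschitz map on the dyadic rationals, and it extends to $[0,1]$.
\end{proof}

\begin{defn}
For $A\leq B$ in $L$, the \textbf{mountain pass function} is
\[
f_{A,B}(P)=\min_\Gamma\ \max_{s\in[0,1]}\ \nu(\Gamma(s)-P),\qquad P\in\Sym,
\]
where $\Gamma$ ranges over the monotone paths from $A$ to $B$.
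\end{defn}

The minimum exists by the Arzel\`a--Ascoli theorem, and $f_{A,B}$ is continuous. Moreover,
\begin{equation}\label{eq:zero}
\text{if }A\leq P\leq B,\text{ then }\ f_{A,B}(P)\leq0\iff P\in L .
\end{equation}
Indeed, if $P\in L$ we can take a path through $P$. Conversely, suppose that every point of $\Gamma$ is comparable with $P$. Then the nonempty closed sets $\{\Gamma\leq P\}$ and $\{\Gamma\geq P\}$ cover $[0,1]$, so they meet.

\begin{lem}\label{lem:convex}
$f_{A,B}$ is convex along the rank one lines of $\Sym$.
\end{lem}

\begin{proof}
Let $P_1-P_0=V\geq0$ have rank one, and let $\Gamma_0,\Gamma_1$ be optimal paths for $P_0,P_1$. We first reparametrize them so that $\Gamma_1-\Gamma_0$ is always positive semidefinite and singular.

Let $\lambda(s_0,s_1)$ be the least eigenvalue of $\Gamma_1(s_1)-\Gamma_0(s_0)$. It is nonincreasing in $s_0$ and nondecreasing in $s_1$. It is nonnegative if $s_0=0$ or $s_1=1$, and nonpositive if $s_0=1$ or $s_1=0$. For $r\in[0,2]$, consider the points of $[0,1]^2$ with $s_0+s_1=r$ and $\lambda\geq0$, and let $(s_0(r),s_1(r))$ be the one with largest $s_0$. At this point $\lambda=0$. The monotonicity of $\lambda$ shows that $s_0(r)$ and $s_1(r)$ are nondecreasing. They are continuous because their sum is $r$. This is the required reparametrization.

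For $t\in[0,1]$, the path $\Gamma_t=(1-t)\Gamma_0+t\Gamma_1$ now lies in $L$, and it is monotone from $A$ to $B$. Put $Y_t=\Gamma_t-P_0-tV$. Then $Y_1-Y_0=(\Gamma_1-\Gamma_0)-V$ is a difference of two singular positive semidefinite matrices, so $\nu(Y_1-Y_0)\geq0$. Hence
\begin{align*}
\nu(Y_t)&=(1-t)\nu(Y_0)+t\nu(Y_1)-t(1-t)\nu(Y_1-Y_0)\\
&\leq(1-t)f_{A,B}(P_0)+tf_{A,B}(P_1).\qedhere
\end{align*}
\end{proof}

The mountain pass function hardly depends on the endpoints.

\begin{lem}\label{lem:ends}
Let $A\leq B$ and $A'\leq B'$ be points of $L$ with $A'\leq B$. Then $f_{A',B'}\leq\max\{f_{A,B},\omega\}$, where
\[
\omega(P)=\max\big\{\nu(X-P):X\in L,\ \ X\leq A\text{ or }X\geq B\text{ or }X\in\{A',B'\}\big\}.
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be a monotone path from $A$ to $B$. If $A'\leq A$, put a monotone path from $A'$ to $A$ in front of it. Otherwise, let $X$ be the first point of $\Gamma$ with $X\geq A'$. Then $X-A'$ is singular. Replace the part of $\Gamma$ before $X$ by the segment $[A',X]$, on which $\nu(\cdot-P)$ is affine. We now have a path from $A'$ to $B$, and we change its other end to $B'$ in the same way.
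\end{proof}

\begin{thm}\label{thm:connected}
If $L\subset\Sym$ is compact, connected and lamination convex, then $L^{rc}=L$.
\end{thm}

\begin{proof}
Let $M=L^{rc}$. Call $(A,P,B)$ \emph{admissible} if $A,B\in L$, $P\in M$ and $A\leq P\leq B$. By lemma \ref{lem:between}, every $P\in M$ belongs to an admissible triple. Let $h$ be the supremum of $f_{A,B}(P)$ over such triples. By \eqref{eq:zero}, it is enough to derive a contradiction from $h>0$.

\smallskip\noindent\textbf{Claim:} The set $Z$ of points $P$ with $f_{A,B}(P)=h$ for some admissible $(A,P,B)$ is compact and nonempty.

Let admissible triples $(A_j,P_j,B_j)$ converge to $(A,P,B)$, with $f_{A_j,B_j}(P_j)\to h$. If $B-A$ were singular, all monotone paths from $A_j$ to $B_j$ would approach the segment $[A,B]$. This segment contains $P$, so we would get $h\leq0$. Hence $A<B$, and $A_j\leq B$ for large $j$. Lemma \ref{lem:ends} gives $f_{A_j,B_j}(P_j)\leq\max\{f_{A,B}(P_j),o(1)\}$. Therefore $f_{A,B}(P)=h$, which proves the claim.

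\smallskip
Choose $P\in Z$ with largest norm, and an admissible $(A,P,B)$ with $f_{A,B}(P)=h$. By \eqref{eq:zero}, $P\notin L$. Every $X\in L$ with $X\geq P$ satisfies $X>A$, since otherwise $P\in[A,X]\subset L$. By compactness, $B'>A$ for every admissible $(A',P',B')$ with $P'$ in the closure of a small ball $U$ around $P$. If $U$ is small enough, lemma \ref{lem:ends} with the two pairs exchanged gives
\[
f_{A,B}(P')\leq\max\{f_{A',B'}(P'),h/2\}.
\]
So $f_{A,B}\leq h$ on $M\cap\partial U$, with equality only at points of $Z$. At those points, the affine function $\ell(X)=\langle P,X-P\rangle$ is negative. Hence, for small $\delta>0$, the function $f_{A,B}+\delta\ell$ is less than $h$ on $M\cap\partial U$, and it equals $h$ at $P$. By lemmas \ref{lem:convex} and \ref{lem:subspace}, $P\notin(M\cap\partial U)^{rc}$. We may take $U$ disjoint from $L$, and then this contradicts theorem \ref{thm:locality}.
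\end{proof}

\subsection{Disconnected sets}
To pass to several components we follow the idea of Sz\'ekelyhidi \cite{Sz}, and look at the signs of the determinants. The next lemma is a case of his criterion for $T_4$ configurations. We include a proof.

\begin{lem}\label{lem:four}
Let $A_1,\dots,A_4$ be $2\times2$ matrices, let $d_{ij}=\det(A_i-A_j)$, and put
\[
\alpha=|d_{12}d_{34}|^{1/2},\qquad\alpha'=|d_{14}d_{23}|^{1/2},\qquad\kappa=|d_{13}d_{24}|^{1/2}.
\]
The four matrices lie in one component of their hull in each of these cases:
\begin{enumerate}
\item[(i)] $d_{12},d_{34},d_{24}<0$ and $d_{13},d_{14},d_{23}>0$;
\item[(ii)] $d_{13},d_{24}<0$, the other four $d_{ij}$ are positive, and $\kappa>\alpha+\alpha'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e=-1$ in case (i), and $e=1$ in case (ii). There are $w_1,\dots,w_4>0$ with product $1$ such that $w_iw_j|d_{ij}|$ equals $\alpha$ for the pairs $12$ and $34$, $\alpha'$ for $14$ and $23$, and $\kappa$ for $13$ and $24$. By the intermediate value theorem, there is $r\in(0,1)$ with
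\[
(\alpha'+e\alpha r)(\alpha+e\alpha'r)=\kappa^2r,\qquad u:=(\alpha'+e\alpha r)/\kappa>0 .
\]
Extend $A_i$ and $w_i$ periodically. Put $\lambda_1=1$, $\lambda_2=u$, $\lambda_{i+2}=r\lambda_i$ and $c_i=\lambda_iw_i$. Then
\begin{equation}\label{eq:four}
\sum_{j>i}c_jd_{ij}=0\qquad\text{for all }i.
\end{equation}
Indeed, this reduces to $u(\alpha+e\alpha'r)=\kappa r$ for odd $i$, and to $\kappa u=\alpha'+e\alpha r$ for even $i$.

Let $S_i=\sum_{j\geq i}c_j$ and $P_i=S_i^{-1}\sum_{j\geq i}c_jA_j$, so that $P_{i+4}=P_i$. Since $\det$ is a quadratic form,
\[
\sum_{j\geq i}c_jd_{ij}=S_i\det(P_i-A_i)+\frac1{S_i}\sum_{i\leq j<l}c_jc_ld_{jl}.
\]
By \eqref{eq:four}, $\det(P_i-A_i)=0$. Also $S_iP_i=c_iA_i+S_{i+1}P_{i+1}$. So the $P_i$, in reverse order, are the vertices of a cycle with tips $A_i$, and lemma \ref{lem:cycle} applies.
\end{proof}

\begin{lem}\label{lem:separate}
Let $L',L''\subset\Sym$ be compact and nonempty, with $X<Y$ for all $X\in L'$ and $Y\in L''$. Suppose that there is no $S\in\Sym$ with $X<S<Y$ for all such $X$ and $Y$. Then there are $X_1,X_2\in L'$ and $Y_1,Y_2\in L''$ that lie in one component of $\{X_1,X_2,Y_1,Y_2\}^{rc}$.
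\end{lem}

\begin{proof}
Let $r$ be the least number for which some $S$ satisfies
\[
U_X:=S+rI-X\geq0\quad\text{and}\quad V_Y:=Y+rI-S\geq0
\]
for all $X\in L'$ and $Y\in L''$. By hypothesis $r\geq0$, so $U_X+V_Y=Y-X+2rI>0$.

The matrix $S$ minimizes the maximum of a compact family of affine functions on the three dimensional space $\Sym$. So zero is a convex combination of the gradients of at most four active functions. This gives points $X_i\in L'$ and $Y_j\in L''$, at most four in total, and nonzero vectors $u_i\in\ker U_{X_i}$ and $v_j\in\ker V_{Y_j}$, such that
\[
\sum u_i\otimes u_i=\sum v_j\otimes v_j .
\]
No $u_i$ is parallel to a $v_j$. Hence this matrix has rank two, and each sum has exactly two terms.

A congruence multiplies all determinants by the same positive number, so to compare determinants we may assume that $u_1,u_2$ and $v_1,v_2$ are orthonormal bases. Let $\vartheta$ be the angle between $u_1$ and $v_1$. Let $a_i>0$ and $b_j>0$ be the traces of the rank one matrices $U_{X_i}$ and $V_{Y_j}$. Then
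\[
\det(X_1-X_2)=-a_1a_2,\qquad\det(Y_1-Y_2)=-b_1b_2,
\]
and $\det(U_{X_i}+V_{Y_j})$ equals $a_ib_j\sin^2\vartheta$ if $i=j$, and $a_ib_j\cos^2\vartheta$ otherwise. In the original coordinates, this says that $\kappa=\alpha+\alpha'$ for the four matrices
\[
X_1+\delta I,\quad Y_1,\quad X_2+\delta I,\quad Y_2
\]
when $\delta=-2r$. For small $\delta>0$, $\kappa$ is the same, while $\alpha$ and $\alpha'$ are strictly smaller. So case (ii) of lemma \ref{lem:four} applies. Now let $\delta\to0$, and use upper semicontinuity and the fact that a Hausdorff limit of connected compact sets is connected.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sym}]
By lemma \ref{lem:max}(2), the union of the finitely many components of $K^{(k)}$ that meet $K$ is $k$-closed. Hence it is all of $K^{(k)}$. If $K$ is connected, so is $K^{(2)}$, and part (1) follows from theorem \ref{thm:connected}.

For part (2), let $L=K^{(4)}$. It has finitely many components, and each of them equals its hull by theorem \ref{thm:connected}. There are no rank one connections between different components. So, given two of them, either all the points of one are $<$ all the points of the other, or no point of one is comparable with a point of the other. This defines a partial order on the components.

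Since $L$ is $4$-closed, case (i) of lemma \ref{lem:four} shows that there are no four components whose only relations are $L_3<L_1$, $L_4<L_1$ and $L_3<L_2$. A finite partial order without this pattern is series-parallel (\cite{VTL}). This means that every subset with at least two elements splits into two nonempty parts, which are either mutually incomparable, or such that one lies entirely below the other.

We prove by induction that every union of components equals its hull. Split such a union into two parts $L'$ and $L''$ as above, and let $M=(L'\cup L'')^{rc}$.
\begin{itemize}
\item If the parts are incomparable, then $M$ lies in $C(L'\cup L'')$, which is the disjoint union of $C(L')$ and $C(L'')$.
\item If $L'<L''$, then lemma \ref{lem:separate} and the fact that $L$ is $4$-closed give $S$ with $L'<S<L''$. The polyaffine function $\det(\cdot-S)$ is positive on $L'\cup L''$, hence on $M$. So $M\subset\{X<S\}\cup\{X>S\}$.
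\end{itemize}
In both cases lemma \ref{lem:max}(2) gives $M=(L')^{rc}\cup(L'')^{rc}=L'\cup L''$. We conclude that $L^{rc}=L$, and so $K^{(4)}=K^{rc}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{On inner approximations}
By \cite{Sz}, four points are enough to \emph{detect} that a finite subset of $\R^{2\times2}$ has a nontrivial hull. Theorem \ref{thm:main} shows that no bounded number of points is enough to \emph{compute} it. An algorithm that enlarges an inner approximation by adding hulls of at most $k$ known points will, for some inputs, stay at a positive distance from part of $K^{rc}$ forever. Self-supporting sets of unbounded size, like the $2+1$ complexes of \cite{AG}, are thus needed for $2\times2$ matrices too. For symmetric matrices they are not.

\subsection{Open questions}
Our results concern the rank one convex hull. They do not decide whether it agrees with the quasiconvex hull in $\R^{2\times2}$. We also leave open the following questions.
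\begin{enumerate}
\item In our examples the missing point is a vertex of one long cycle. Is $K^{rc}$ the smallest closed set that contains $K$, its own rank one segments, and every cycle, of any length, whose tips it contains?
\item Is $K^{(4)}=K^{rc}$ for every set of five $2\times2$ matrices?
\item Does part (2) of theorem \ref{thm:sym} hold for compact sets with infinitely many components, or for finite sets of matrices with determinant one?
\end{enumerate}

\end{document}
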